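\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\Sam}{\mathbf{Samp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\centerline{\bf\Large A short proof of labeled sample compression}
\smallskip
\centerline{\bf\Large for complexes of oriented matroids}

\bigskip\medskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.}
Chepoi, Knauer, and Philibert proved that every complex of oriented matroids (COM) of VC-dimension $d$ has a proper labeled sample compression scheme of size $d$ for its topes. We derive this theorem directly from the covector axioms, by a single deletion--contraction induction. The compressor inspects the labels one at a time. If a label is implied by the remaining ones, it discards the label and deletes the element. Otherwise it keeps the label and contracts the element. No structure theory of oriented matroids or of their tope graphs is needed, and the proof applies to all strong elimination systems.\par}

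\section{Introduction}

\subsection{General setting}
A sample compression scheme, in the sense of Littlestone and Warmuth~\cite{LiWa}, selects a few examples from a labeled sample so that all labels of the sample can be recovered from them. The \emph{sample compression conjecture}~\cite{FlWa} predicts that $O(d)$ examples suffice for every concept class of VC-dimension $d$. This paper is about a family of classes for which $d$ examples suffice, and for which the reconstructed hypothesis can be chosen inside the class.

\subsection{Related work}
The first general bound depending only on $d$ was the bound $2^{O(d)}$ of Moran and Yehudayoff~\cite{MoYe}. In recent preprints, Cai et al.~\cite{Cai} reduce it to $O(d^2\log^2 d)$, and Chernikov~\cite{Che} obtains proper schemes of size $2^{O(d)}$. All three constructions use side information.

Schemes of size $d$ were found by Floyd and Warmuth~\cite{FlWa} for maximum classes, by Ben-David and Litman~\cite{BDLi} for the regions of affine hyperplane arrangements, and by Moran and Warmuth~\cite{MoWa} for ample (or extremal) classes. For maximum classes the labels can even be omitted~\cite{ChChMoWa}.

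\subsection{OMs and COMs}
Oriented matroids (OMs) axiomatize the sign patterns of central hyperplane arrangements, see~\cite{BjLVStWhZi}. Complexes of oriented matroids (COMs), defined by Bandelt, Chepoi, and Knauer~\cite{BaChKn}, do the same for arrangements cut down to an open convex set. Their \emph{topes} play the role of the regions. Tope sets of COMs include all the structured classes just mentioned, as well as the tope sets of non-realizable OMs.

Chepoi, Knauer, and Philibert~\cite{ChKnPh} proved that COMs of VC-dimension $d$ have proper labeled schemes of size $d$. Their compressor passes to a face of a deletion of the COM and then descends through cocircuits of this face. A \emph{localization lemma} lets the reconstructor find a suitable face, and a \emph{distinguishing lemma} lets it find a tope there. These lemmas rest on the metric theory of tope graphs (gates, projections, and galleries of parallel faces), on circuit--cocircuit orthogonality, and on an analysis of full samples. Marc~\cite{Ma} later used oriented matroid programming to construct proper unlabeled schemes for OMs and for COMs with a corner peeling. This does not cover all COMs, and we know of no earlier proof of the general theorem other than that of~\cite{ChKnPh}.

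\subsection{Labeled sample compression schemes}
We use the same sign vector formulation as~\cite{ChKnPh}, where it is attributed to~\cite{ChChMInRaVa}. Fix a finite set $U$. A \emph{sign vector}, or \emph{sample}, is an element $S$ of $\{-,0,+\}^U$, and its \emph{support} is $\underline{S}=\{e\in U: S_e\ne 0\}$. We write $S\le X$ if $X_e=S_e$ for all $e\in\underline{S}$. For any set $\cC$ of sign vectors, let
\[
\Sam(\cC)=\{S\in\{-,0,+\}^U: S\le X \text{ for some } X\in\cC\}.
\]
The members of $\Sam(\cC)$ are called \emph{realizable} in $\cC$. A \emph{concept class} is a nonempty subset of $\{-,+\}^U$.

\begin{definition}[Proper labeled schemes]\label{def:scheme}
Let $\cC$ be a concept class. Two maps $\alpha:\Sam(\cC)\to\{-,0,+\}^U$ and $\beta:\Ima(\alpha)\to\cC$ form a \emph{proper labeled sample compression scheme of size $k$} if every $S\in\Sam(\cC)$ satisfies
\[
\alpha(S)\le S\le\beta(\alpha(S))\qquad\text{and}\qquad |\underline{\alpha(S)}|\le k.
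\]
\end{definition}

Thus the \emph{reconstructor} $\beta$ sees only the subsample chosen by the \emph{compressor} $\alpha$. It receives no ordering of this subsample and no extra bits.

\subsection{Our result}
We give a short proof of the theorem of~\cite{ChKnPh}, stated as Theorem~\ref{main} below. It consists of two lemmas, each a few lines from the axioms, and one induction on $|U|$. No outside result is used.

The shape of the induction is due to Floyd and Warmuth~\cite{FlWa}. For a maximum class, they split off an element $e$ and recurse either in the restriction to $U\setminus\{e\}$ or in the \emph{reduction}, which consists of the concepts on $U\setminus\{e\}$ that extend to $e$ with both signs. A similar alternative, to drop a constraint or to continue inside its hyperplane, drives Seidel's algorithm for linear programming~\cite{Se}. The recursion by reductions breaks down already for three concurrent lines (Example~\ref{ex}). Our observation is that it works for all COMs if one replaces the reduction by the \emph{contraction} of the whole covector system and allows systems that are not simple. The size is controlled by showing that the retained set is shattered, a feature shared with the schemes of~\cite{MoWa,ChKnPh}.

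\section{Preliminaries}

\subsection{OMs and COMs}
The \emph{separator} of two sign vectors $X,Y$ is the set $\Sep(X,Y)$ of all $e$ with $X_e=-Y_e\ne0$. Their \emph{composition} $X\circ Y$ agrees with $X$ on $\underline{X}$ and with $Y$ elsewhere, so that $X\le X\circ Y$. For a set $\cL\subseteq\{-,0,+\}^U$, whose members are called \emph{covectors}, consider the following axioms.
\begin{itemize}
\item[{\bf (C)}] If $X,Y\in\cL$, then $X\circ Y\in\cL$.
\item[{\bf (FS)}] If $X,Y\in\cL$, then $X\circ -Y\in\cL$.
\item[{\bf (SE)}] If $X,Y\in\cL$ and $e\in\Sep(X,Y)$, then some $Z\in\cL$ has $Z_e=0$ and $Z_f=(X\circ Y)_f$ for all $f\notin\Sep(X,Y)$.
\end{itemize}

\begin{definition}[\cite{BaChKn}]
The pair $\M=(U,\cL)$ is a \emph{strong elimination system} if (C) and (SE) hold, and a \emph{COM} if (FS) and (SE) hold. An \emph{OM} is a COM containing the zero vector.
\end{definition}

Since $X\circ Y=X\circ-(X\circ-Y)$, every COM is a strong elimination system. In the induction we allow $U$ or $\cL$ to be empty.

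The \emph{topes} of $\M$ are the maximal elements of $(\cL,\le)$, and $\cT$ denotes the set of topes. Every covector lies below a tope, so $\Sam(\cT)=\Sam(\cL)$. If (C) holds, then $T\circ X=T$ for all $T\in\cT$ and $X\in\cL$ by maximality of $T$, and thus $\underline{X}\subseteq\underline{T}$. Hence
\begin{equation}\label{eq:support}
\underline{S}\subseteq\underline{T}\qquad\text{for all } S\in\Sam(\cL)\text{ and } T\in\cT.
\end{equation}

A nonempty system is \emph{simple} if each coordinate $X_e$ takes all three values on $\cL$ and each product $X_eX_f$ with $e\ne f$ takes both nonzero values. All COMs in~\cite{ChKnPh} are assumed simple. For us the only role of this assumption is to ensure, via~\eqref{eq:support}, that $\cT\subseteq\{-,+\}^U$, so that $\cT$ is a concept class.

\subsection{Deletions and contractions}
Once an element $e\in U$ is fixed, we write a sign vector on $U$ as a pair $(R,s)$, where $R$ is its restriction to $U\setminus\{e\}$ and $s$ is its entry at $e$. The \emph{deletion} and the \emph{contraction} of $e$ are the systems on $U\setminus\{e\}$ with covectors
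\[
\cL\setminus e=\{R:(R,s)\in\cL\text{ for some } s\}\qquad\text{and}\qquad \cL/e=\{R:(R,0)\in\cL\}.
\]
By definition,
\begin{equation}\label{eq:deletion}
R\in\Sam(\cL\setminus e)\quad\Longleftrightarrow\quad (R,0)\in\Sam(\cL).
\end{equation}
The next fact is contained in~\cite[Lemma 1]{BaChKn}. We include its proof.

\begin{lemma}\label{lem:minors}
If $\cL$ satisfies {\rm (C)} and {\rm (SE)}, then so do $\cL\setminus e$ and $\cL/e$.
\end{lemma}

\begin{proof}
Take two members of $\cL\setminus e$ and extend them to $X,Y\in\cL$. The restriction of $X\circ Y$ is their composition. If $g\ne e$ separates them and $Z$ is given by (SE) for $X$, $Y$, and $g$, then the restriction of $Z$ is the vector required by (SE) in $\cL\setminus e$. For two members of $\cL/e$, choose the extensions with $X_e=Y_e=0$. Then $e\notin\Sep(X,Y)$ and $Z_e=(X\circ Y)_e=0$, so both restrictions lie in $\cL/e$.
\end{proof}

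\subsection{VC-dimension}
A set $D\subseteq U$ is \emph{shattered} by a set $\cC$ of sign vectors if every sign vector with support $D$ belongs to $\Sam(\cC)$. The \emph{VC-dimension} of a concept class is the largest size of a set that it shatters, and the VC-dimension of a simple COM is that of its topes. As $\Sam(\cT)=\Sam(\cL)$, the topes and the covectors shatter the same sets.

\section{An auxiliary result}

The following lemma moves samples between a system and its contraction. Strong elimination gives one direction and composition gives the other.

\begin{lemma}\label{lem:key}
Let $(U,\cL)$ be a strong elimination system, let $e\in U$, and let $R$ be a sign vector on $U\setminus\{e\}$.
\begin{itemize}
\item[(i)] If $(R,+)$ and $(R,-)$ belong to $\Sam(\cL)$, then $R\in\Sam(\cL/e)$.
\item[(ii)] If $R\in\Sam(\cL/e)$, then $(R,Y_e)\in\Sam(\cL)$ for every $Y\in\cL$.
\end{itemize}
\end{lemma}

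\begin{proof}
(i) Choose covectors $X\ge(R,+)$ and $Y\ge(R,-)$, and let $Z$ be given by (SE) for $X$, $Y$, and $e$. Then $Z_e=0$. For $f\in\underline{R}$ we have $X_f=Y_f=R_f$, hence $Z_f=R_f$.

(ii) Choose a covector $Z\ge(R,0)$ with $Z_e=0$. Then $Z\circ Y\in\cL$ and $Z\circ Y\ge(R,Y_e)$.
\end{proof}

\section{The main result}

\begin{theorem}[Chepoi, Knauer, and Philibert~\cite{ChKnPh}]\label{main}
If $\M=(U,\cL)$ is a simple COM of VC-dimension $d$, then its set $\cT$ of topes has a proper labeled sample compression scheme of size $d$.
\end{theorem}

We prove the following more general statement, whose hypothesis passes to deletions and contractions.

\begin{proposition}\label{prop}
Let $(U,\cL)$ be a strong elimination system, not necessarily simple, with set of topes $\cT$. There are maps $\alpha:\Sam(\cL)\to\{-,0,+\}^U$ and $\beta:\Ima(\alpha)\to\cT$ such that for every $S\in\Sam(\cL)$:
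\begin{itemize}
\item[(a)] $\alpha(S)\le S\le\beta(\alpha(S))$;
\item[(b)] the support of $\alpha(S)$ is shattered by $\cL$.
\end{itemize}
\end{proposition}

Theorem~\ref{main} follows at once: a COM is a strong elimination system, $\Sam(\cT)=\Sam(\cL)$, and a set shattered by $\cL$ is shattered by $\cT$ and so has at most $d$ elements.

\subsection{The main idea}
Picture $\cL$ as a hyperplane arrangement in an open convex set. Given a sample $(R,s)$ with $s\ne0$, let $P$ be the convex region described by $R$. If the hyperplane $e$ misses $P$, then every region inside $P$ has the label $s$, and we may forget $e$. If $e$ cuts $P$, then we keep the label $s$ and compress $R$ within the hyperplane $e$. The reconstructor will find a cell of this hyperplane inside $P$ and step off it to the side $s$. It knows which of the two cases occurred, because it sees whether the label of $e$ was kept.

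\subsection{The labeled compression scheme}

\begin{proof}[Proof of Proposition~\ref{prop}]
We use induction on $|U|$. If $U=\varnothing$, then $\cL$ contains at most the empty vector, and we let $\alpha$ and $\beta$ be the identity. Otherwise fix $e\in U$. By Lemma~\ref{lem:minors} and the induction hypothesis, there are maps $(\alpha',\beta')$ for $\cL\setminus e$ and $(\alpha'',\beta'')$ for $\cL/e$ satisfying (a) and (b). The element $e$ and these four maps are fixed independently of the sample.

\medskip\noindent
\textbf{Compression.}
Call a sample $S=(R,s)\in\Sam(\cL)$ \emph{free} if $s\ne0$ and $(R,-s)\in\Sam(\cL)$. Set
\[
\alpha(S)=\begin{cases}
(\alpha''(R),s) & \text{if $S$ is free},\\
(\alpha'(R),0) & \text{otherwise}.
\end{cases}
\]
The first line is defined by Lemma~\ref{lem:key}(i), and the second by~\eqref{eq:deletion}.

\medskip\noindent
\textbf{Reconstruction.}
For $C=(B,c)\in\Ima(\alpha)$, set
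\[
\widehat{C}=\begin{cases}
(\beta''(B),c) & \text{if } c\ne0,\\
(\beta'(B),0) & \text{if } c=0.
\end{cases}
\]
If $c\ne0$, then $C$ comes from a free sample, so $B\in\Ima(\alpha'')$ and some covector has the sign $c$ at $e$. Thus $\widehat{C}$ is defined, and it is realizable in $\cL$ by Lemma~\ref{lem:key}(ii). If $c=0$, then $B\in\Ima(\alpha')$, and $\widehat{C}$ is realizable by~\eqref{eq:deletion}. In both cases let $\beta(C)$ be any tope with $\beta(C)\ge\widehat{C}$.

\medskip\noindent
\textbf{Correctness.}
Let $S=(R,s)\in\Sam(\cL)$ and $T=\beta(\alpha(S))$. The inequality $\alpha(S)\le S$ is inherited from $\alpha'$ and $\alpha''$. It remains to check $S\le T$ and (b).

Suppose that $S$ is free. Then $T\ge(\beta''(\alpha''(R)),s)\ge(R,s)=S$. The support of $\alpha(S)$ is $D\cup\{e\}$, where $D$ is the support of $\alpha''(R)$ and is shattered by $\cL/e$. Since $S$ is free, both signs occur at $e$ among the covectors. By Lemma~\ref{lem:key}(ii), $(Q,+)$ and $(Q,-)$ are therefore realizable in $\cL$ for every $Q$ with support $D$. So $\cL$ shatters $D\cup\{e\}$.

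Suppose that $S$ is not free. Then $T\ge(\beta'(\alpha'(R)),0)\ge(R,0)$, which gives $T\ge S$ if $s=0$. If $s\ne0$, then $T_e\ne0$ by~\eqref{eq:support}, and $T_e\ne-s$ because $(R,-s)$ is not realizable. Hence $T_e=s$, and again $T\ge S$. Finally, $\alpha(S)$ has the same support as $\alpha'(R)$. This set is shattered by $\cL\setminus e$, and hence by $\cL$, by~\eqref{eq:deletion}.
\end{proof}

The following example runs the scheme and shows why the induction is carried out on covectors.

\begin{example}\label{ex}
Let $\cL$ consist of the sign vectors of $(x,y,x+y)$ for $x,y\in\mathbb{R}$. This is an OM of VC-dimension $2$ on $U=\{1,2,3\}$, whose topes are all vectors of $\{-,+\}^3$ except $(+,+,-)$ and $(-,-,+)$. We split off the elements in the order $3,2,1$. Note that
\[
\cL/3=\{(0,0),(+,-),(-,+)\}.
\]

The sample $S=(+,-,+)$ is free, so the label of $3$ is kept and we pass to $(+,-)$ in $\cL/3$. There $(+,+)$ is not realizable, so the label of $2$ is discarded. The last label is kept, and $\alpha(S)=(+,0,+)$. The reconstructor builds in turn $(+)$, $(+,-)$, and $(+,-,+)=S$. The other tope above $(+,0,+)$, namely $(+,+,+)$, is not free and is compressed to $(+,+,0)$.

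The sample $(0,+,+)$ is also free, and so is $(0,+)$ in $\cL/3$. At this point the recursion of~\cite{FlWa} would be stuck: the reduction of $\cT$ at $3$ is $\{(+,-),(-,+)\}$, and the reduction of this class at $2$ is empty. The contraction $(\cL/3)/2=\{(0)\}$, on the other hand, is not empty. The sample is compressed to itself, and the reconstructor builds $(0)$, $(-,+)$, and $(-,+,+)$. Neither $\cL/3$ nor $(\cL/3)/2$ is simple.
\end{example}

\section{Conclusion}

Proper labeled compression of COMs to their VC-dimension follows from composition and strong elimination alone. Face symmetry was used only to obtain (C). Hence Proposition~\ref{prop} also gives Theorem~\ref{main} for strong elimination systems, one of the extensions suggested at the end of~\cite{ChKnPh}. The scheme is explicit: for any fixed order of $U$, the compressor makes one realizability test per label of the sample, and the reconstructor makes one extension step per element.

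The retained labels are essential to this reconstructor, since they tell it on which side to leave each contracted element. The argument therefore does not settle whether all COMs, or even all ample classes, have unlabeled schemes of size $d$, see~\cite{ChChMoWa,Ma}.

\end{document}
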